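\documentclass[12pt]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Bias, variance and normality of bipartite\\ $k$-NN plug-in estimators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the bias expansion, variance expansion and central limit theorem of Sricharan, Raich and Hero for bipartite plug-in (BPI) estimators of density functionals. The main tool is an elementary inequality: if statistics of an i.i.d.\ sample each see only a small region, the variance of their sum is at most twice the overlap of the regions times the sum of their variances. This reduces the analysis to the $k$-nearest neighbor ($k$-NN) estimate at a single point. No covariance of density estimates is computed, and neither Poissonization nor a limit theorem for dependent variables is used. Two derivatives of the density and three of the functional suffice. The printed theorems need repair: we show that the original boundary detector does not remove the boundary bias, and that the variance formula can fail for very large $k$. We prove the three results for the boundary labels that the original argument presupposes, and for an explicit estimator that does not know the support.
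\end{abstract}

\section{Introduction}

Shannon entropy, R\'enyi entropy and many related quantities in signal processing and machine learning are integrals $\int g(f(x),x)f(x)\,dx$ of an unknown density $f$. To attach error bars to an estimate of such an integral, one needs its bias, its variance and its limiting law. Sricharan, Raich and Hero \cite[Theorems 3.1--3.3]{SRH} give all three for the BPI estimator. This estimator builds a $k$-NN density estimate from $M$ samples and averages $g$ over $N$ others. Near the boundary of the support it borrows the density estimate from a nearby interior point.

The difficulty is the dependence among the $N$ summands. We write the fluctuation of each summand as a multiple of the centered number of samples in a fixed ball, plus a remainder of variance $o(1/k)$. This takes one computation with a beta variable. Each remainder sees only a small ball, and these balls overlap $O(k)$ times. By Lemma~\ref{lem:local}, the average remainder therefore has variance $O(k)\cdot o(1/k)/N=o(1/N)$. What is left is a sum of independent variables, which gives the variance and the central limit theorem (CLT) together.

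The theorems of \cite{SRH} cannot be proved exactly as printed. Their boundary detector lacks the property on which their proofs rely, and their bias formula is false for it. We prove the theorems for every detector that has this property, and for a data-driven replacement. For $k$ much larger than the recommended values, their variance formula needs a further small change to the estimator. With these repairs, all three conclusions hold over the whole range of $k$ in which the error terms of \cite{SRH} vanish. Section~\ref{sec:compare} lists every difference.

\subsection{Previous work on $k$-NN functional estimation}

The proof in \cite{SRH} expands $g$ to high order and bounds mixed moments of density estimates, treating near and distant pairs separately. Its CLT goes through de Finetti's theorem. Singh and P\'oczos \cite{SP} and Moon {\it et al.}\ \cite{MSH} bound the variance of related estimators by the Efron--Stein inequality, which yields the order but not the constant. Berrett {\it et al.}\ \cite{BSY} and Berrett and Samworth \cite{BS} obtain exact asymptotic variances and CLTs for weighted $k$-NN estimators without boundary compensation, uniformly over much wider classes of densities. The two-sample result \cite{BS} is the closest to ours. Its CLT uses Poissonization, a Voronoi partition and a dependency graph theorem, and requires $k^4\log^8 M=o(M)$. Shi {\it et al.}\ \cite{SBP} obtain normal approximation rates by stabilization.

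Several of our ingredients are borrowed. The comparison of a $k$-NN estimate with a count in a fixed ball is Bahadur's quantile representation \cite{Bah}; see also \cite{MY}. The authors of \cite{SRH} use it for nearby pairs. Lemma~\ref{lem:local} is a spatial analogue of the variance drop lemma \cite{Hoe,MB}, in which each summand depends on a fixed set of indices. We know no reference for the spatial form. Our detector uses the support estimate of Devroye and Wise \cite{DW}. Lemma~\ref{lem:anchor}(iii) is a qualitative form of the stability of nearest-point projections \cite{CCM}. Everything we need from these works is proved below.

\subsection{Organization}

Section~\ref{sec:prel} defines the estimator and Section~\ref{sec:main} states the theorems. Section~\ref{sec:mse} treats the mean square error and Section~\ref{sec:conc} concludes. Appendices A--E contain the proofs. Appendix F gives two counterexamples, which the proofs do not use.

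\subsubsection*{Notation}
We write $\E$, $\V$ and $\mathbb B$ for expectation, variance and bias. The distribution with density $f$ is $\mu$, and $\mu(A)$ is the \emph{mass} of $A$. The closed ball is $B(x,t)$, the volume of the unit ball is $v_d$, and
\[
r=(k/M)^{1/d}.
\]
Primes denote derivatives of $g$ in its first argument. Limits are taken as $T=N+M\to\infty$, and bounds are asserted for large $T$. The positive constants $c$ and $C$ do not depend on $T$ and may change from line to line. A quantity is \emph{negligible} if it is $O(T^{-a})$ for every $a$. An event is negligible if its probability is.

\section{Preliminaries}\label{sec:prel}

Let $f$ be a density on $\mathbb R^d$ with support $\cS$, and let $G(f)=\int g(f(x),x)f(x)\,dx$. An i.i.d.\ sample from $f$ is split into $\cX_N=\{X_1,\dots,X_N\}$ and $\{Y_1,\dots,Y_M\}$. Let $d_k(z)$ be the distance from $z$ to the $k$-th nearest $Y_j$. The $k$-NN density estimate and the BPI estimator are
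\[
\hat f_k(z)=\frac{k-1}{Mv_d\,d_k(z)^d},\qquad
\hat G=\frac1N\sum_{i=1}^N g\big(\hat f_k(Z_i),X_i\big),
\]
where the \emph{anchors} $Z_i$ are defined next.

\subsection{Boundary compensated $k$-NN density estimator}

Using $\cX_N$ alone, each $X_i$ is labeled interior or boundary. Its anchor $Z_i$ is the nearest point labeled interior, so interior points are their own anchors. If no point is labeled interior, $Z_i=X_i$.

To accommodate very large $k$, we allow $\cX_N$ to be cut by index into $m$ groups whose sizes differ by at most one. Labels and anchors are then found within each group. Put $\ell=Nk/(mM)$. The estimator of \cite{SRH} has $m=1$, and the reader may keep to that case.

For $x\in\cS$ and $\eta\ge0$, let
\[
D(x)=\dist(x,\cS^c),\qquad H(x)=\frac Mk\,\mu\big(B(x,D(x))\big),\qquad \cS_\eta=\{x\in\cS:H(x)\ge1+\eta\}.
\]
The interior region of \cite{SRH} is $\cS_I=\cS_{p_k}$, where $p_k=\sqrt6\,k^{-\delta/2}$ and $\delta\in(2/3,1)$ is fixed. Write $x_{-1}$ for a point of $\cS_I$ nearest to $x$.

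A labeling rule is \emph{admissible} if there are $0<\eta\le\eta'\to0$ with $k\eta^2/\log M\to\infty$ such that, outside a negligible event:
\begin{itemize}
\item[(L.1)] every $X_i$ in $\cS_{\eta'}$ is labeled interior, and every point labeled interior lies in $\cS_\eta$;
\item[(L.2)] the label of each $X_i$ agrees with a deterministic function of $X_i$ and of the set of points of its group within distance $Cr$.
\end{itemize}
There are two main examples.

\paragraph{Exact labels.} Outside an event of probability $O(\epsilon_{BC})$, where $\epsilon_{BC}=Ne^{-3k^{1-\delta}}$, the interior points are exactly those in $\cS_I$. This is what \cite{SRH} asserts of its detector and uses in its proofs. Such a rule is admissible with $\eta=\eta'=p_k$ whenever $k^{1-\delta}/\log M\to\infty$. This includes both regimes used in \cite{SRH}, namely $k$ a power of $M$ and $k\asymp(\log M)^{2/(1-\delta)}$.

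\paragraph{The covering rule.} Put $\eta=(\log M/\ell)^{1/(4d)}$ and $K=\lceil(1+3\eta)\ell\rceil$. In each group, let $\hat\cS$ be the union of the balls of radius $\eta^2r$ about the points of the group. Label $X_i$ interior if its $K$-NN ball within the group is contained in $\hat\cS$. This rule uses no knowledge of $f$ or $\cS$. It is admissible by Lemma~\ref{lem:cover}.

\section{Main results}\label{sec:main}

Let $X$ have density $f$, and define
\[
\phi(x)=g(f(x),x),\qquad \psi(x)=f(x)g'(f(x),x),\qquad h(x)=\frac{\Delta f(x)}{2(d+2)\,(v_df(x))^{2/d}}.
\]

\subsection{Assumptions}

The labeling rule is admissible, and the following hold throughout.
\begin{itemize}
\item[(A.0)] $M/T$ tends to a limit in $(0,1)$, $k/M\to0$, and $\ell/\log M\to\infty$.
\item[(A.1)] $\cS$ is the closure of a bounded open set with Lipschitz boundary. On $\cS$ the density is Lipschitz and satisfies $0<\epsilon_0\le f\le\epsilon_\infty$. Its second derivatives are bounded and continuous in the interior.
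\item[(A.2)] $g$ is measurable, and $g,g',g'',g'''$ are bounded on $J\times\cS$ for some open interval $J\supset[\epsilon_0,\epsilon_\infty]$.
\item[(A.3)] For some $a\ge0$ and some finite function $\gamma\ge1$, we have $|g(u,x)|\le\gamma(t)(1+u)^a$ whenever $u\ge t>0$. Moreover $\log\gamma(q_l)=o(k)$, where $q_l=(k-1)/(Mv_d(\diam\cS)^d)$ is a lower bound for $\hat f_k$ on $\cS$.
\end{itemize}
The variance formula and the CLT also use
\begin{itemize}
\item[(A.4)] $\ell r^3\to0$.
\end{itemize}
The functions $-\log u$ and $u^{\alpha-1}$ satisfy (A.2) and (A.3). The boundary condition enters only through three standard properties of sets that lie locally above a Lipschitz graph.
\begin{itemize}
\item[(S.1)] $\mu(B(x,t))\ge ct^d$ for $x\in\cS$ and $t\le\diam\cS$.
\item[(S.2)] Each layer $\{x\in\cS:D(x)\le Cr\}$ meets $O(r^{1-d})$ cubes of a grid of side $r$. In particular it has mass $O(r)$.
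\item[(S.3)] There are $\kappa,t_0>0$ such that each $x\in\cS$ with $D(x)<t_0$ has a unit vector $e$ with $D(x+se)\ge D(x)+\kappa s$ for $0<s<t_0$. If $x\in\partial\cS$, then also $\dist(x-se,\cS)\ge\kappa s$.
\end{itemize}

\subsection{Bias and Variance}

\begin{theorem}\label{thm:bias}
The bias satisfies
\[
\mathbb B[\hat G]=c_1\Big(\frac kM\Big)^{2/d}+\frac{c_2}{k}+c_3+o\Big(\frac1k+\Big(\frac kM\Big)^{2/d}\Big),
\]
where $c_1=\E[g'(f(X),X)h(X)]$, $c_2=\E[f(X)^2g''(f(X),X)/2]$, and
\[
c_3=\E\big[1_{\{X\notin\cS_I\}}\big(g(f(X_{-1}),X)-g(f(X),X)\big)\big]=O\big((k/M)^{2/d}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:var}
Under (A.4), with $c_4=\V[\phi(X)]$ and $c_5=\V[\psi(X)]$,
\[
\V[\hat G]=\frac{c_4}{N}+\frac{c_5}{M}+o\Big(\frac1M+\frac1N\Big).
\]
\end{theorem}

Both theorems are proved in Appendix D. The first comes from integrating a one-point expansion. The second comes from the representation
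\begin{equation}\label{eq:lin}
\hat G-\E\hat G=\frac1N\sum_{i=1}^N\big(\phi(X_i)-\E\phi(X)\big)+\frac1M\sum_{j=1}^M\big(\psi(Y_j)-\E\psi(X)\big)+\mathcal E,
\qquad \E\mathcal E^2=o(1/T).
\end{equation}

\subsection{Central limit theorem}

\begin{theorem}\label{thm:clt}
If (A.4) holds and $c_4+c_5>0$, then $(\hat G-\E\hat G)/\sqrt{\V[\hat G]}$ converges in distribution to a standard normal variable.
\end{theorem}

Appendix E deduces this from \eqref{eq:lin} and the classical CLT.

\subsection{Comparison with results by Sricharan {\it et al.}}\label{sec:compare}

\paragraph{Hypotheses.} The argument in \cite{SRH} requires more than $d$ derivatives of $f$, and a number of derivatives of $g$ that increases as $k$ decreases. We use two and three. Our (A.2) and (A.3) follow by integration from their assumptions (A.5) and (A.6), which bound $g'''$ by $e^{o(k)}$ down to $q_l$ and force polynomial growth at infinity. They state no condition on $\partial\cS$, but they use that $f$ is Lipschitz and that $\cS\setminus\cS_I$ has width and mass $O(r)$. Our (A.1) supplies this. Their CLT proof divides by $c_4$, whereas we need only $c_4+c_5>0$.

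\paragraph{Constants.} The printed $h$ omits the factor $1/(2\pi(d+2))$; ours agrees with \cite{BSY}. The printed $c_3$ has $g(f(X_{-1}),X_{-1})$, although the estimator does not move the second argument of $g$. The two forms of $c_3$ coincide for entropies. No $O(\epsilon_{BC})$ term is needed in our statements.

\paragraph{The detector.} Theorem~\ref{thm:bias} is false for Algorithm 1 of \cite{SRH}, already for the uniform density on a square (Proposition~\ref{prop:alg}). That algorithm must therefore be replaced. We make no claim about its variance or limiting law.

\paragraph{The range of $k$.} The error terms in \cite{SRH} vanish only if $\epsilon_{BC}\to0$, and their CLT proof needs this too. Together with their smoothness assumption, it forces $\log M\ll k\le M^{1-c}$. On this entire range Theorem~\ref{thm:bias} holds with $m=1$, and all three theorems hold for the covering rule with $m=\lceil kr^{5/2}\rceil$, since then $\ell\asymp\min(k,r^{-5/2})$.

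With $m=1$, condition (A.4) reads $k=o(M^{3/(d+3)})$. This includes the optimal choice $k\asymp M^{2/(d+2)}$ and the logarithmic choice of \cite{SRH}. Some such bound is necessary: with $m=1$ and exact labels, Theorem~\ref{thm:var} fails on the cube for $k=\lfloor M^\beta\rfloor$ with $\beta>1/2+1/d$ (Proposition~\ref{prop:large}). We do not determine the sharp threshold for $m=1$.

\section{Analysis of M.S.E.}\label{sec:mse}

Take $m=1$ and $k\asymp M^{2/(d+2)}$. Theorems~\ref{thm:bias} and~\ref{thm:var} then give mean square error $O(T^{-4/(d+2)}+T^{-1})$.

For entropies the term $c_2/k$ can be removed, as in \cite[Section 5]{SRH}. Let $W=(k-1)/(MP)$, where $P$ has the beta law with parameters $k$ and $M-k+1$. For $g(u)=-\log u$, put $g_1=1$ and $g_2=-\E\log W$. For $g(u)=u^{\alpha-1}$, put $g_1=\E W^{\alpha-1}$ and $g_2=0$. In both cases $\E g(uW)=g_1g(u)+g_2$ and $g_1\to1$. In the notation of Appendix B, \eqref{eq:fhat} gives $\bar\Gamma(z,x)=g_1g(\bar f(z))+g_2+o(r^2)$. Using this in the proof of Theorem~\ref{thm:bias} shows that $(\hat G-g_2)/g_1$ has bias $c_1r^2+c_3+o(r^2)$. Theorems~\ref{thm:var} and~\ref{thm:clt} apply to it unchanged.

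\section{Conclusion}\label{sec:conc}

After centering, the BPI estimator is a sum of independent variables up to an error of mean square $o(1/T)$. One variance inequality controls both the interaction between density estimates and the randomness of the boundary correction. Beyond it, the proof needs only the beta law of the mass of one $k$-NN ball and the geometry of the boundary layer.

\appendix

\section{Variance of sums of local statistics}

Let $Y_1,\dots,Y_M$ be i.i.d.\ with law $\mu$. A statistic $F(Y_1,\dots,Y_M)$ is \emph{local to} a set $A$ if it does not change when a point outside $A$ is moved to another position outside $A$.

\begin{lemma}\label{lem:local}
Let $F_1,\dots,F_n$ be square integrable and local to sets $A_1,\dots,A_n$ of mass at most $1/2$. If no point belongs to more than $\Lambda$ of the sets, then
\[
\V\Big[\sum_iF_i\Big]\le2\Lambda\sum_i\V[F_i].
\]
\end{lemma}

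\begin{proof}
First let $M=1$. After subtracting a constant, we may assume that $F_i$ vanishes outside $A_i$. By Cauchy--Schwarz,
\[
\Big(\sum_iF_i\Big)^2\le\Lambda\sum_iF_i^2,\qquad (\E F_i)^2\le\mu(A_i)\,\E F_i^2\le\tfrac12\E F_i^2 .
\]
The second inequality says that $\E F_i^2\le2\V[F_i]$, and the claim follows from the first.

For general $M$, orthogonality of martingale differences gives, for every square integrable $F$,
\[
\V[F]=\sum_{j=1}^M\E\,\V\big[\,\E[F\mid Y_1,\dots,Y_j]\;\big|\;Y_1,\dots,Y_{j-1}\big].
\]
With $Y_1,\dots,Y_{j-1}$ fixed, $\E[F_i\mid Y_1,\dots,Y_j]$ is a function of $Y_j$ that is constant outside $A_i$. Apply the case $M=1$ to these functions, take expectations, and sum over $j$.
\end{proof}

\section{$k$-NN density estimation}

\subsection{Preliminaries}

Fix $z\in\cS$. The variables $U_j=\mu(B(z,|Y_j-z|))$ are independent and uniform on $[0,1]$. The mass $P$ of the $k$-NN ball is the $k$-th smallest of them, so it has the beta law with parameters $k$ and $M-k+1$. Put
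\[
W=\frac{k-1}{MP},\qquad \xi=1-\frac{MP}{k}.
\]
The beta moments and the binomial Chernoff bound give, for fixed $q>0$ and for $0<t\le1/2$,
\begin{equation}\label{eq:beta}
\begin{gathered}
\E W=1,\qquad \V[W]=\frac{M-k+1}{M(k-2)}\sim\frac1k,\qquad \E W^q=O(1),\\
\E|\xi|^q=O(k^{-q/2}),\qquad \Pr(|\xi|>t)\le2e^{-ckt^2}.
\end{gathered}
\end{equation}
By definition, $\hat f_k(z)$ is $W$ times the average of $f$ over the $k$-NN ball. By (S.1), this average lies in $[c,\epsilon_\infty]$. Hence $\hat f_k(z)\le\epsilon_\infty W$ always, and $\hat f_k(z)\ge c/2$ outside an event of probability $O(e^{-ck})$. So (A.3) and Cauchy--Schwarz yield
\begin{equation}\label{eq:mom}
\sup_{z,x\in\cS}\E\,g(\hat f_k(z),x)^4=O(1).
\end{equation}

\subsection{Interior points}

Let $z\in\cS_\eta$, with $\eta$ as in (L.1). Let $B_z\subset\cS$ be the ball about $z$ of mass $k/M$. Write $n_z$ for the number of $Y_j$ in $B_z$, and $\bar f(z)$ for the average of $f$ over $B_z$. The event $|\xi|>\eta$ is negligible by \eqref{eq:beta}. Define the truncated summand and its mean by
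\[
\Gamma(z,x)=\begin{cases}g(\hat f_k(z),x)&\text{if }|\xi|\le\eta,\\ g(\bar f(z),x)&\text{otherwise,}\end{cases}
\qquad \bar\Gamma(z,x)=\E\,\Gamma(z,x).
\]
Both $n_z$ and $\Gamma(z,x)$ are local to the ball about $z$ of mass $(1+\eta)k/M$, which has radius $O(r)$.

\begin{lemma}\label{lem:point}
The following hold uniformly over $z\in\cS_\eta$ and $x\in\cS$ with $|x-z|\le Cr$.
\begin{itemize}
\item[(a)] $\bar f(z)-f(z)=O(r^2)$, and
\[
\bar\Gamma(z,x)=g(f(z),x)+g'(f(z),x)\big(\bar f(z)-f(z)\big)+\frac{f(z)^2g''(f(z),x)}{2k}+o\Big(\frac1k+r^2\Big).
\]
\item[(b)] The remainder $R(z,x)=\Gamma(z,x)-\bar\Gamma(z,x)-\psi(x)(n_z/k-1)$ has mean $0$ and variance $o(1/k)$.
\end{itemize}
Also, $(\bar f(z)-f(z))/r^2\to h(z)$ for each fixed $z$ in the interior of $\cS$.
\end{lemma}

\begin{proof}
For $t\le D(z)$, the average of $f$ over $B(z,t)$ is $v_d^{-1}\int_{|u|\le1}f(z+tu)\,du$. Linear terms integrate to zero. So the derivative of this average in $t$ is uniformly $O(t)$, and for fixed $z$ the average equals $f(z)+t^2\Delta f(z)/(2(d+2))+o(t^2)$. The radius of $B_z$ is $r(v_df(z))^{-1/d}(1+O(r^2))$. This proves both claims about $\bar f$.

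Suppose that $|\xi|\le\eta$. Then the $k$-NN ball lies in $\cS$, and its radius differs from that of $B_z$ by $O(r|\xi|)$. Therefore
\begin{equation}\label{eq:fhat}
\hat f_k(z)=\bar f(z)W+O(r^2|\xi|),\qquad W-1=\xi+O(\xi^2+1/k).
\end{equation}
In particular $\hat f_k(z)\in J$. Writing $\bar f=\bar f(z)$, Taylor's formula gives
\[
\Gamma(z,x)=g(\bar f,x)+\bar fg'(\bar f,x)(W-1)+\tfrac12\bar f^2g''(\bar f,x)(W-1)^2+O\big(r^2|\xi|+|\xi|^3+k^{-3}\big).
\]
The event $|\xi|>\eta$ contributes negligibly to the moments of all these terms. Taking expectations with \eqref{eq:beta}, and expanding about $f(z)$, proves (a).

Since $\bar fg'(\bar f,x)=\psi(x)+O(r)$, the same expansion shows that $\Gamma(z,x)-g(\bar f,x)-\psi(x)\xi$ has mean square $O(r^2/k+1/k^2)=o(1/k)$. As $\E n_z=k$, part (b) will follow from
\[
\E(n_z-k-k\xi)^2=o(k).
\]
Condition on $P$. The $k-1$ smaller $U_j$ are then uniform on $[0,P]$, the $M-k$ larger ones are uniform on $[P,1]$, and $n_z$ counts the $U_j\le k/M$. Thus
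\[
n_z-k\sim\mathrm{Bin}\Big(M-k,\frac{k\xi}{M-k+k\xi}\Big)\ \text{ if }\xi\ge0,\qquad
k-1-n_z\sim\mathrm{Bin}\Big(k-1,\frac{|\xi|}{1+|\xi|}\Big)\ \text{ if }\xi<0.
\]
In both cases $n_z-k$ has conditional mean $k\xi+O(1+k\xi^2)$ and conditional variance at most $k|\xi|$. Hence $\E(n_z-k-k\xi)^2=O(1+k^2\E\xi^4+k\E|\xi|)=O(\sqrt k)$.
\end{proof}

\section{Boundary correction for density estimates}

We use the following covering fact. If $\theta\to0$ and $\ell\theta^d/\log M\to\infty$, then outside a negligible event
\begin{equation}\label{eq:dense}
\text{every ball of radius $\theta r$ centered in $\cS$ contains a point of every group.}
\end{equation}
Indeed, cover $\cS$ by $O(M)$ balls of radius $\theta r/2$ centered in $\cS$. By (S.1), a given group misses a given ball with probability at most $e^{-c\ell\theta^d}$.

\subsection{Boundary point detection}

\begin{lemma}\label{lem:cover}
The covering rule is admissible, with $\eta'=4\eta$.
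\end{lemma}

\begin{proof}
The choice of $\eta$ gives $\eta\to0$ and $\ell\eta^{2d}/\log M\to\infty$, hence also $k\eta^2/\log M\to\infty$. By \eqref{eq:dense} with $\theta=\eta^2$ and Chernoff's bound, two things hold outside a negligible event. First, $\cS\subset\hat\cS$ in every group. Second, every $K$-NN ball $B(X_i,t)$ has mass strictly between $(1+2\eta)k/M$ and $(1+4\eta)k/M$. By (S.1) we have $t=O(r)$, so the test involves only points within $Cr$ of $X_i$. This is (L.2).

If $X_i\in\cS_{4\eta}$, then $B(X_i,t)\subset\cS\subset\hat\cS$, and $X_i$ is labeled interior. Conversely, suppose that $B(X_i,t)\subset\hat\cS$. Let $y$ be a point of $\partial\cS$ nearest to $X_i$, and put $s=2\eta^2r/\kappa$. By (S.3), $y-se\notin\hat\cS$, so $t<D(X_i)+s$. Therefore $H(X_i)\ge1+2\eta-C\eta^2\ge1+\eta$.
\end{proof}

\subsection{Properties of the anchors}

Choose $C_0$ with $v_d\epsilon_0C_0^d\ge2$, and let $\cL=\{x\in\cS:D(x)\le C_0r\}$. On $\cS\setminus\cL$ we have $H\ge2$, so this set lies in $\cS_{\eta'}\cap\cS_I$.

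\begin{lemma}\label{lem:anchor}
For an admissible rule, the anchors can be modified on a negligible event so that:
\begin{itemize}
\item[(i)] $Z_i\in\cS_\eta$ and $|Z_i-X_i|\le Cr$, with $Z_i=X_i$ whenever $X_i\notin\cL$;
\item[(ii)] $Z_i$ is a function of $X_i$ and of the points of its group within distance $Cr$;
\item[(iii)] $\E|Z_i-(X_i)_{-1}|=o(r^2)$, uniformly in $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta\to0$ so slowly that $\eta'+p_k+r=o(\theta)$ and \eqref{eq:dense} applies. Where $D=O(r)$, we have $H=v_df\cdot(D/r)^d(1+O(r))$. Increasing $D$ there by $\theta r$ thus multiplies $H$ by at least $1+c\theta$. By (S.3), every point of $\cS_0$ is therefore within $C\theta r$ of a ball of radius $\theta r$ contained in $\cS_{\eta'}\cap\cS_I$. Likewise, every point of $\cS$ is within $Cr$ of such a ball. So $\dist(x,\cS_0)\le Cr$ on $\cS$. By \eqref{eq:dense} and (L.1), outside a negligible event, both $Z_i$ and $(X_i)_{-1}$ belong to $V(X_i)$, where
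\[
V(x)=\{z\in\cS_0:|z-x|\le\dist(x,\cS_0)+C\theta r\}.
\]

Now redefine $Z_i$. If $X_i\in\cS_{\eta'}$, take $Z_i=X_i$. Otherwise take the nearest point of its group that lies in $\cS_\eta\cap B(X_i,Cr)$ and is declared interior by the function in (L.2). If there is none, take a nearest point of $\cS_\eta$. This alters the anchors only on a negligible event, and gives (i) and (ii).

Outside $\cL$ we have $Z_i=X_i=(X_i)_{-1}$. By (S.2), part (iii) follows once we show that
\[
\int_Q\diam V(x)\,dx=o(r^{d+1})
\]
uniformly over the grid cubes $Q$ that meet $\cS$. Suppose this fails along a sequence of cubes, and rescale each to the unit cube. Only the part of the rescaled $\cS_0$ inside a fixed closed ball matters. Along a subsequence, these parts converge in the Hausdorff metric to a compact set $\mathcal K$. The function $\dist(\cdot,\mathcal K)$ is differentiable almost everywhere, so almost every $x$ has a unique nearest point in $\mathcal K$. For such $x$, the rescaled sets $V(x)$ shrink to that point, because $\theta\to0$. Bounded convergence gives a contradiction.
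\end{proof}

\section{Proof of theorems on bias and variance}

Use the anchors of Lemma~\ref{lem:anchor}, and replace each summand of $\hat G$ by $\Gamma(Z_i,X_i)$. This changes $\hat G$ only on a negligible event. The anchors are independent of the $Y_j$, so both versions have bounded fourth moments by \eqref{eq:mom}. The change therefore has negligible mean square, and we may take
\[
\hat G=\frac1N\sum_{i=1}^N\Gamma(Z_i,X_i).
\]

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Insert Lemma~\ref{lem:point}(a) into $\E\hat G=N^{-1}\sum_i\E\,\bar\Gamma(Z_i,X_i)$. For the first term, the map $z\mapsto g(f(z),x)$ is Lipschitz uniformly in $x$, so Lemma~\ref{lem:anchor}(iii) gives
\[
\E\,g(f(Z_i),X_i)=G(f)+c_3+o(r^2).
\]
The integrand of $c_3$ is $O(r)$ and vanishes outside $\cL$, which has mass $O(r)$. Hence $c_3=O(r^2)$.

The second and third terms are uniformly $O(r^2)$ and $O(1/k)$, and $Z_i=X_i$ outside $\cL$. By dominated convergence, their expectations are $(c_1+o(1))r^2$ and $(c_2+o(1))/k$.
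\end{proof}

\begin{proof}[Proof of \eqref{eq:lin} and Theorem~\ref{thm:var}]
By the definition of $R$, we have $\hat G=I+II+III$, where
\[
I=\frac1N\sum_i\bar\Gamma(Z_i,X_i),\qquad II=\frac1N\sum_i\psi(X_i)\Big(\frac{n_{Z_i}}k-1\Big),\qquad III=\frac1N\sum_iR(Z_i,X_i).
\]
Given $\cX_N$, the terms $II$ and $III$ have mean zero.

\emph{Term $III$ is small.} Given $\cX_N$, the statistic $R(Z_i,X_i)$ is local to $B(X_i,Cr)$. The overlap $\Lambda$ of these balls is the largest number of the $X_i$ in a ball of radius $Cr$. Since $k/\log M\to\infty$, Chernoff's bound and a union bound over grid cubes give $\E\Lambda=O(k)$. By Lemmas~\ref{lem:local} and~\ref{lem:point}(b),
\[
\E[III^2]\le\frac{2\,\E\Lambda}{N^2}\cdot N\cdot o(1/k)=o(1/N).
\]

\emph{Term $II$ gives the sum over the $Y_j$.} Exchanging the order of summation,
\[
II=\frac1M\sum_{j=1}^M\Big(\psi_T(Y_j)-\int\psi_T\,d\mu\Big),\qquad
\psi_T(y)=\frac{M}{kN}\sum_{i=1}^N\psi(X_i)\,1_{\{y\in B_{Z_i}\}} .
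\]
The function $\psi_T$ depends only on $\cX_N$. So $II$ differs from the second sum in \eqref{eq:lin} by a variable of mean square at most
\[
\frac1M\int\E\big(\psi_T(y)-\psi(y)\big)^2\,d\mu(y).
\]
Only the $X_i$ within $Cr$ of $y$ contribute to $\psi_T(y)$, so the integrand is uniformly bounded. Fix $y$ in the interior of $\cS$. For large $T$, all contributing points have $Z_i=X_i$. Then $\psi_T(y)$ is an i.i.d.\ sum with variance $O(1/k)$ and mean
\[
r^{-d}\int_{\{x:\,y\in B_x\}}\psi(x)f(x)\,dx .
\]
The domain of integration lies between two balls about $y$, each of volume $(1+o(1))r^d/f(y)$. By Lebesgue's differentiation theorem, the mean tends to $\psi(y)$ for almost every $y$. By dominated convergence, the mean square above is $o(1/M)$.

\emph{Term $I$ gives the sum over the $X_i$.} Let $\phi_T(x)=\bar\Gamma(x,x)$ outside $\cL$, and $\phi_T(x)=\phi(x)$ on $\cL$. By Lemma~\ref{lem:point}(a), $\phi_T\to\phi$ uniformly, so $N^{-1}\sum_i(\phi_T-\phi)(X_i)$ has variance $o(1/N)$.

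It remains to treat $b_i=\bar\Gamma(Z_i,X_i)-\phi_T(X_i)$. This vanishes unless $X_i\in\cL$, and it is always $O(r+1/k)$. Fix a group. For each of the $O(r^{1-d})$ grid cubes $Q$ that meet $\cL$, let $F_Q$ be the sum of the $b_i$ over the points of the group in $Q$. The number of these points is binomial with mean $O(\ell)$, so $\E F_Q^2=O(\ell^2(r+1/k)^2)$. By Lemma~\ref{lem:anchor}(ii), $F_Q$ is local to the $Cr$-neighborhood of $Q$, and these neighborhoods have bounded overlap. Apply Lemma~\ref{lem:local} to each of the $m$ independent groups. Since $m\ell=Nr^d$ and $\ell=O(k)$,
\[
\V\Big[\frac1N\sum_ib_i\Big]\le\frac{C\,m\,r^{1-d}\ell^2(r+1/k)^2}{N^2}\le\frac CN\Big(\ell r^3+\frac rk\Big).
\]
This is $o(1/N)$ by (A.4), which proves \eqref{eq:lin}.

The two sums in \eqref{eq:lin} are independent, with variances $c_4/N$ and $c_5/M$. Theorem~\ref{thm:var} follows by Cauchy--Schwarz.
\end{proof}

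\section{Asymptotic normality}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The two sums in \eqref{eq:lin} are independent averages of bounded i.i.d.\ variables. Their total, divided by $\sigma_T=(c_4/N+c_5/M)^{1/2}\asymp T^{-1/2}$, is asymptotically standard normal. Also $\mathcal E/\sigma_T\to0$ in mean square, and $\V[\hat G]/\sigma_T^2\to1$. Slutsky's lemma completes the proof.
\end{proof}

\section{Counterexamples to the printed statements}

Both examples take $g(u,x)=u$, $m=1$ and $M=N$, and satisfy the assumptions listed in \cite{SRH}.

\subsection{The original detector}

With $M=N$, Algorithm 1 of \cite{SRH} labels $X_i$ interior when it is among the $k$ nearest neighbors of at least $(1-q)k$ points of $\cX_N$, for a specified $q>0$.

\begin{proposition}\label{prop:alg}
Let $f$ be uniform on $[0,1]^2$ and let $k=\lfloor\sqrt M\rfloor$. With Algorithm 1 the bias is at most $-cM^{-1/4}$. Here $c_1=c_2=c_3=0$, so the printed expansion would give $o(M^{-1/2})$.
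\end{proposition}

\begin{proof}
The estimate $\hat f_k(z)$ is $W$ times the fraction of the $k$-NN ball that lies in $\cS$. So every summand has conditional mean at most $1=G(f)$ given $\cX_N$.

Define $\rho\asymp M^{-1/4}$ by $\pi\rho^2=k/M$, and fix a small $\tau>0$. Outside a negligible event, every $k$-NN radius within $\cX_N$ exceeds $(1-\tau)\rho$. At points of height at most $\rho/2$ it exceeds $1.1\rho$, because a disc of radius $1.1\rho$ about such a point has area less than $0.95\pi\rho^2$ inside $\cS$.

Let $X_i$ lie above the middle third of the bottom side, at a height between $(1-2\tau)\rho$ and $(1-\tau)\rho$. It is among the $k$ nearest neighbors of every other point of $\cX_N$ in
\[
\cS\cap\Big(B(X_i,(1-\tau)\rho)\cup\big(B(X_i,1.1\rho)\cap\{\text{height}\le\rho/2\}\big)\Big).
\]
For $\tau=0$, this set is a full disc of radius $\rho$ together with an extra region of area at least $c\rho^2$. For small $\tau$, its area is therefore at least $(1+c)\pi\rho^2$. Outside a negligible event it contains more than $k$ other points, and $X_i$ is labeled interior.

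With probability tending to one, $d_k(X_i)\ge(1-\tau/2)\rho$, and then a fixed fraction of the $k$-NN ball lies outside $\cS$. This summand thus has conditional mean at most $1-c$. The strip of such positions $X_i$ has mass of order $\rho$.
\end{proof}

\subsection{Very large $k$}

\begin{proposition}\label{prop:large}
Let $d\ge3$, $\cS=[0,1]^d$ and $f\propto1+\sigma$, where $\sigma(x)=\sum_jx_j$. Label $X_i$ interior exactly when $X_i\in\cS_I$. If $k=\lfloor M^\beta\rfloor$ with $1/2+1/d<\beta<1$, then $T\,\V[\hat G]\to\infty$.
\end{proposition}

\begin{proof}
Since $f$ is affine and $\E W=1$, we have $\E[\hat G\mid\cX_N]=\Sigma/N$ up to a negligible error, where $\Sigma=\sum_if(Z_i)$. Here $\cS_I=\{x:\rho(x)\le x_j\le1-\rho(x)\text{ for all }j\}$, where $\rho\asymp r$ is a decreasing function of $\sigma(x)$ with slope $O(r)$. Let $y=(y_0,\dots,y_0)$, with $y_0=\rho(y)$, be the corner of $\cS_I$ near the origin. If $y+w\in\cS_I$, then $\sigma(w)\ge0$ and $w_j\ge-Cr\sigma(w)$, so $|w|\le2\sigma(w)$.

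Put $s=N^{-1/d}$, fix a small $\tau>0$, and let
\[
Q=\{y+w\in\cS_I:\sigma(w)\le s\},\qquad Q'=y+[0,\tau s]^d\subset Q .
\]
Both sets have mass of order $1/N$. For $x\in[0,y_0/2]^d$, the quantity
\[
|y+w-x|^2-|y-x|^2=2(y-x)\cdot w+|w|^2
\]
is at least $cy_0s$ when $y+w\in\cS_I\setminus Q$, and at most $C\tau y_0s$ when $y+w\in Q'$. So $x$ is closer to every point of $Q'$ than to any point of $\cS_I\setminus Q$.

Compare the event that $Q$ contains no point of $\cX_N$ with the event that it contains exactly one, lying in $Q'$. Both have probability bounded below. Up to relabeling, the second conditional law is obtained from the first by moving $X_1$ into $Q'$. Deleting $X_1$ changes $\Sigma$ by $O(1)$ in mean, since by symmetry $X_1$ anchors one point on average. Inserting a point in $Q'$ adds one bounded term and raises no other. It lowers by at least $cs$ the term of each point in $[0,y_0/2]^d$, and the expected number of such points is of order $k$.

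As $ks\to\infty$, the two conditional means of $\Sigma$ differ by at least $cks$. Hence $T\,\V[\hat G]\ge ck^2N^{-1-2/d}\to\infty$.
\end{proof}

\end{document}
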